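# A Short Proof of Efficient Mean Estimation with Pure Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins, Kamath and Majid proved that $\tilde O(d)$ samples suffice to estimate the mean of a bounded-covariance distribution on $\mathbb R^d$ in polynomial time, robustly and with pure differential privacy. We give a short proof of their full theorem that does not use Sum of Squares. It rests on one score function, which asks how many samples must be deleted before their moment matrix lies below a matrix that is affine in the candidate mean. Sensitivity, Lipschitzness and convexity follow directly from this definition. Accuracy follows from the Cauchy–Schwarz inequality for a block matrix. Only textbook results are used without proof.

## 1 Introduction

*Mean estimation* asks for the expectation of a distribution on $\mathbb R^d$, given samples from it. Under pure differential privacy, clipping the samples and adding noise takes about $d^{1.5}$ samples. Hopkins, Kamath and Majid [HKM22] reduced this to $\tilde O(d)$ in polynomial time. Their proof, and the later one in [HKMN23], go through the Sum of Squares (SoS) method. This paper asks:

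> *How little machinery does efficient, purely private mean estimation need?*

**Definition 1.1** ([DMNS06]). Two datasets are *neighbors* if they differ in one entry. An algorithm $A$ is *$\varepsilon$-DP* if $\Pr[A(X)\in S]\le e^\varepsilon\Pr[A(X')\in S]$ for all neighbors $X,X'$ and all events $S$.

An *$\eta$-corrupted sample* from $D$ is obtained by drawing $n$ independent *clean* points from $D$ and letting an adversary, who sees them all, replace at most $\eta n$ of them.

**Theorem 1.2** (Main Theorem). *There are absolute constants $C,\eta_0>0$ for which the following holds. Let $\alpha,\beta,\varepsilon\in(0,1]$, $R\ge2$, $T=\lceil\log_2(12d^3/\alpha)\rceil$, and*

$$n\ge C\left(T\cdot\frac{d\log(2d)+\log(T/\beta)}{\alpha^2\varepsilon}+\frac{d\log R}{\varepsilon}\right).$$

*There is a polynomial-time $\varepsilon$-DP algorithm with this guarantee. Let $D$ have mean $\mu$ with $\|\mu\|\le R$ and covariance $\preceq I$, and let $0\le\eta\le\eta_0$. Given an $\eta$-corrupted sample of size $n$ from $D$, with probability at least $1-\beta$ the algorithm outputs $\hat\mu$ with*

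$$\|\hat\mu-\mu\|\le\alpha+O(\sqrt\eta).$$

*The algorithm is not told $\eta$.*

The sample size is

$$\tilde O\left(\frac{d+\log(1/\beta)}{\alpha^2\varepsilon}+\frac{d\log R}{\varepsilon}\right).$$

This implies the main theorem of [HKM22], which allows a further term $\min(d,\log R)\log(1/\beta)/\varepsilon$.

The parameter ranges lose nothing. If $\alpha\ge R$, output $0$. Otherwise, replace $\alpha$ by $\min(\alpha,1)$ and $R$ by $\max(R,2)$, which stays within their bound. A constant upper bound on $\eta$ is assumed in [HKM22] too. One on $\varepsilon$ is implicit there, since $d/\alpha^2$ samples are needed even without privacy.

**What becomes simpler.** We keep the central idea of [HKM22], which is to run the exponential mechanism with the value of a convex program as its score. Their program scores descent *directions*. Ours scores candidate *means*, and one draw halves the error. Table 1 shows what this removes.

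| | [HKM22] | This paper |
|---|---|---|
| Coarse estimation | Two algorithms, one using degree-4 SoS | One draw from a family of cubes |
| One refinement round | Halting test, private binary search, direction draw, sign draw | One draw |
| Lipschitzness | Norm bounds on dual SoS certificates | An affine matrix function |
| Accuracy | Pseudoexpectation rounding and gradient descent | One block matrix |
| Concentration | Imported from [CFB19] | Proved (Lemma 5.5) |
| Sampler | Imported from [BST14] | Proved (Appendix A) |

*Table 1: The components of the two proofs.*

### 1.1 Related Work

Apart from [HKM22], the closest work is that of Hopkins, Kamath, Majid and Narayanan [HKMN23]. They also score candidate means. They recover the theorem, with a slightly better sample size, from a general conversion of SoS-based robust estimators into private ones. Our contribution is the proof, and we make no claim of priority for the bound. Chen, Sridharan and Steurer [CSS26] extend this line of work to sparse and list-decodable estimation. Ramsay [Ram26] gives an estimator without SoS, analyzed for elliptical distributions of known covariance.

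Most of our ingredients have earlier sources.

- The coarse and fine phases, the bucket means and the lazy sampling in Section 4 follow [HKM22]. Repeated private recentering also appears in [BDKU20].
- Reweighting points to control a second-moment matrix is standard in robust statistics [DKKLMS16, SCV18, CDG19], and was combined with bucket means in [DL19, DKP20]. Lemma 5.4 is a matrix form of the resilience argument of [SCV18].
- Scoring a candidate by how many points must change is the inverse sensitivity principle [AD20, AUZ23, HKMN23].
- Applying bounded differences to the value of a convex program follows [Hop20, CFB19].
- The $d+1$ shifted grids come from computational geometry [Cha98].
- The sampler is the grid walk of [AK91], used for privacy in [HT10, BST14]. Its isoperimetric step follows Bobkov [Bob99].

What we have not seen elsewhere is the score of Definition 5.2 and the short route to the theorem that it gives.

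## 2 Techniques

A natural test for a candidate mean $x$ is whether most of the points $Z_1,\dots,Z_k$ have small second moment about $x$:

$$\sum_i w_i(Z_i-x)(Z_i-x)^\top\preceq kI,\qquad w\in[0,1]^k,\quad \sum_iw_i\approx k.$$

This condition is not jointly convex in $(w,x)$, which is the usual reason to relax it by SoS.

We only aim to halve the current error. After recentering and rescaling, we may therefore assume that the second moment *about the origin* is at most $I$. The mean $\nu$ then satisfies

$$\mathbb E\binom1Z\binom1Z^{\!\top}\preceq\begin{pmatrix}1&\nu^\top\\ \nu&I\end{pmatrix}.$$

The reweighted empirical version of this inequality, with $x$ in place of $\nu$, is linear in $(w,x)$. There is nothing left to relax.

The inequality also locates $x$. The difference of its two sides is positive semidefinite, and its top-left entry is the deleted weight. When that entry is small, so is the rest of the first column, which is the difference between $x$ and the reweighted mean.

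## 3 Preliminaries

Norms are Euclidean for vectors and spectral for matrices. The letter $C$ denotes a sufficiently large absolute constant, which may differ between statements. Inputs are rational, and running times are polynomial in their bit length.

### 3.1 Privacy

A function of a dataset has *sensitivity* $\Delta$ if it differs by at most $\Delta$ on neighbors. Privacy parameters add under adaptive composition and are preserved by post-processing.

**Fact 3.1** (Exponential mechanism [MT07]). *Let $G$ be finite, and let $s(\cdot,x)$ have sensitivity $\Delta$ for each $x\in G$. Drawing $x$ with probability proportional to $e^{-\gamma s(X,x)}$ is $2\gamma\Delta$-DP. With probability at least $1-\beta$,*

$$s(X,x)\le\min_G s(X,\cdot)+\gamma^{-1}\log(|G|/\beta).$$

If every probability is distorted by a factor in $[e^{-\delta},e^\delta]$, the privacy parameter grows by at most $2\delta$, and the failure probability by a factor of at most $e^\delta$.

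Let $G_N$ be the set of centers of the $(2N)^d$ cubes of side $1/N$ that tile $[-1,1]^d$. The following standard lemma is proved in Appendix A.

**Lemma 3.2** (Grid sampling). *Let $f:\mathbb R^d\to\mathbb R$ be convex and $(N/\sqrt d)$-Lipschitz. Let $\tilde f:G_N\to\mathbb R$ satisfy $|\tilde f-f|\le1$, and let $\pi\propto e^{-\tilde f}$ on $G_N$. For $\delta\in(0,1]$, one can sample from a law $q$ with $e^{-\delta}\pi\le q\le e^\delta\pi$, using $\mathrm{poly}(d,N,\log(1/\delta))$ steps and evaluations of $\tilde f$.*

### 3.2 Concentration

**Fact 3.3** (Bounded differences [McD89]). *A sensitivity-1 function of $k$ independent variables exceeds its mean by $t$ with probability at most $e^{-2t^2/k}$.*

**Fact 3.4** (Matrix Bernstein [Tro15, Theorem 6.1.1]). *Let $S_i$ be independent, mean-zero, symmetric $p\times p$ matrices with $\|S_i\|\le B$ and $\|\sum_i\mathbb ES_i^2\|\le v$. Then*

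$$\mathbb E\Big\|\sum_iS_i\Big\|\le\sqrt{2v\log(2p)}+\tfrac13B\log(2p).$$

## 4 Coarse Estimation

The first phase reduces the error from $R$ to $\mathrm{poly}(d)$.

**Theorem 4.1** (Coarse estimation). *Let $D$ be as in Theorem 1.2, $\eta\le1/8$, and $n\ge C(d\log R+\log(1/\beta))/\varepsilon$. There is a polynomial-time $\varepsilon$-DP algorithm that, given an $\eta$-corrupted sample, outputs $c_0$ with $\|c_0-\mu\|\le12d^3$ with probability at least $1-\beta$.*

**Algorithm.** For each $j\in\{0,\dots,d\}$, the cubes

$$Q_{j,a}=8d\cdot\big(j\mathbf 1+(d+1)(a+[0,1)^d)\big),\qquad a\in\mathbb Z^d,$$

tile $\mathbb R^d$. Let $G$ consist of all $Q_{j,a}$ with $\|a\|_\infty\le2R$, so that $\log|G|=O(d\log R)$. Let $h(Q)$ be the number of input points in $Q$. Draw $Q\in G$ with probability proportional to $e^{\varepsilon h(Q)/2}$, and output its center.

*Proof of Theorem 4.1.* **Privacy.** Apply Fact 3.1 to the score $-h$.

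**Accuracy.** Let $U$ be the open ball of radius $4d$ about $\mu$. By Markov's inequality, a clean point misses $U$ with probability at most $d/(4d)^2\le1/16$. By Fact 3.3, except with probability $e^{-n/128}\le\beta/2$, at most $n/8$ clean points miss $U$. In that case at most $n/4$ input points miss it.

Each coordinate projection of $U$ contains at most one multiple of $8d$. So in each coordinate, the walls of at most one tiling cut $U$. There are $d$ coordinates and $d+1$ tilings, so some cube contains $U$. This cube is in $G$ because $\|\mu\|\le R$, and it has $h\ge3n/4$.

By Fact 3.1, with probability at least $1-\beta/2$ the chosen cube has $h>n/4$, and hence meets $U$. Its diameter is $8d(d+1)\sqrt d\le16d^3$. Its center is therefore within $8d^3+4d\le12d^3$ of $\mu$.

**Running time.** Write each weight as $1+(e^{\varepsilon h(Q)/2}-1)$. This expresses the law as an explicit mixture of the uniform law on $G$ and a law on the at most $(d+1)n$ occupied cubes. ∎

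## 5 Fine Estimation

The second phase halves the error $T$ times. Fix $\tau=10^{-4}$ and $\eta_0=\tau/4$.

**Theorem 5.1** (Fine estimation). *Let $D,\eta,T$ be as in Theorem 1.2, and let $n\ge CT(d\log(2d)+\log(T/\beta))/(\alpha^2\varepsilon)$. There is a polynomial-time $\varepsilon$-DP algorithm that takes an $\eta$-corrupted sample and a point $c_0$, and outputs $\hat\mu$. With probability at least $1-\beta$,*

$$\|c_0-\mu\|\le12d^3\quad\Longrightarrow\quad\|\hat\mu-\mu\|\le\alpha+1000\sqrt\eta.$$

*This accuracy guarantee holds even if $c_0$ depends on the sample.*

Theorem 1.2 follows by composing Theorems 4.1 and 5.1, each with parameters $\varepsilon/2$ and $\beta/2$. The rest of this section proves Theorem 5.1.

### 5.1 Score Function and Algorithm

**Definition 5.2** (Score). For $Z=(Z_1,\dots,Z_k)$ with $Z_i\in\mathbb R^d$, and $x\in\mathbb R^d$, put

$$z_i=\binom1{Z_i},\qquad M(x)=\begin{pmatrix}1&x^\top\\x&I\end{pmatrix},$$

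and

$$s(Z,x)=\min_{w\in[0,1]^k}\ \max\Big\{\sum_i(1-w_i),\ \ \lambda_{\max}\Big(\sum_iw_iz_iz_i^\top-kM(x)\Big)\Big\}.$$

Thus $s(Z,x)\le\theta k$ exactly when some *witness* $w\in[0,1]^k$ satisfies

$$\sum_i(1-w_i)\le\theta k\qquad\text{and}\qquad\frac1k\sum_iw_iz_iz_i^\top\preceq M(x)+\theta I.\tag{1}$$

Computing $s$ means minimizing an explicit convex function of $w$, with Lipschitz constant at most $\sum_i\|z_i\|^2$, over a box. The ellipsoid method [GLS88, Section 4.3] does this to additive error $1/2$ in deterministic polynomial time. Rounding gives an integer $\tilde s(Z,x)$ with $|\tilde s-s|\le1$.

> **Step$(Z_1,\dots,Z_k;\varepsilon)$**
>
> 1. Let $N=\lceil\varepsilon kd\rceil$. Draw $x\in G_N$ by Lemma 3.2, with $\tilde f=\frac\varepsilon8\tilde s(Z,\cdot)$ and $\delta=\frac\varepsilon8$.
> 2. Return $x$ if $\|x\|\le1$, and $0$ otherwise.

> **Fine$(X_1,\dots,X_n;c_0)$**
>
> Let $r_t=12d^3\,2^{-t}$. For $t=0,\dots,T-1$:
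>
> 1. Let $m_t=\lceil r_t^{-2}\rceil$ and $k_t=\lfloor n/m_t\rfloor$. Split the first $k_tm_t$ points into consecutive buckets of size $m_t$, with means $\bar X_1,\dots,\bar X_{k_t}$.
> 2. Let $Z_i=(\bar X_i-c_t)/(2r_t)$.
> 3. Let $c_{t+1}=c_t+2r_t\cdot\mathrm{Step}(Z;\varepsilon/T)$.
>
> Output $\hat\mu=c_T$.

### 5.2 Sensitivity, Lipschitzness and Convexity

**Lemma 5.3.** *The score $s(Z,x)$ has sensitivity 1 in $Z$, and is $k$-Lipschitz and convex in $x$.*

*Proof.* Suppose $Z_j$ is replaced. Take an optimal $w$ and set $w_j=0$. The first term in the maximum grows by at most 1. The second does not grow, and no longer involves $Z_j$. By symmetry, the sensitivity is at most 1.

Lipschitzness follows from $\|M(x)-M(x')\|=\|x-x'\|$.

The maximum is jointly convex in $(w,x)$, so its minimum over $w$ is convex in $x$. ∎

### 5.3 Accuracy Analysis

We show that any two points of low score are close, and then that the true mean has low score.

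**Lemma 5.4.** *If $s(Z,x)\le\theta k$ and $s(Z,x')\le\theta k$, where $\theta\le1$, then $\|x-x'\|\le5\sqrt\theta$.*

*Proof.* Take witnesses $w,w'$ as in (1). Let $u_i=\min(w_i,w_i')$ and $b=\frac1k\sum_iu_iZ_i$. Then $\sum_i(1-u_i)\le2\theta k$. Since $u\le w$,

$$0\preceq M(x)+\theta I-\frac1k\sum_iu_iz_iz_i^\top\preceq\begin{pmatrix}3\theta&(x-b)^\top\\x-b&2I\end{pmatrix}.$$

The second inequality only enlarges the two diagonal blocks. The last matrix is positive semidefinite, so Cauchy–Schwarz gives $\|x-b\|^2\le6\theta$. The same argument applies to $x'$, with the same $b$. Hence $\|x-x'\|\le2\sqrt{6\theta}\le5\sqrt\theta$. ∎

Call $Y=(Y_1,\dots,Y_k)$ *good* if $s(Y,0)\le3\tau k$.

**Lemma 5.5.** *Let $Y_1,\dots,Y_k$ be independent, with mean $0$ and covariance $\preceq I$. If $k\ge C(d\log(2d)+\log(1/\beta))$, then $Y$ is good with probability at least $1-\beta$.*

*Proof.* Let $y_i=\binom1{Y_i}$, so that $\mathbb Ey_iy_i^\top\preceq I=M(0)$. Put

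$$B=(d+1)/\tau,\qquad w_i=\mathbf 1[\|y_i\|^2\le B],\qquad A_i=w_iy_iy_i^\top.$$

Markov's inequality gives $\mathbb E(1-w_i)\le\tau$. Also $0\preceq A_i\preceq BI$ and $\mathbb EA_i\preceq I$, so $\mathbb EA_i^2\preceq BI$. Use these weights in the score, and apply Fact 3.4 to $A_i-\mathbb EA_i$:

$$\begin{aligned}\mathbb E\,s(Y,0)&\le\tau k+\mathbb E\Big\|\sum_i(A_i-\mathbb EA_i)\Big\|\\&\le\tau k+\sqrt{2Bk\log(2d+2)}+\tfrac13B\log(2d+2)\ \le\ 2\tau k.\end{aligned}$$

The score has sensitivity 1, so Fact 3.3 gives $\Pr[s(Y,0)>3\tau k]\le e^{-2\tau^2k}\le\beta$. ∎

The centers $c_t$ depend on the data. The next lemma is deterministic, so it covers all centers at once.

**Lemma 5.6.** *Suppose $Y$ is good, $\|\nu\|\le1/2$, and $Z_i=\nu+Y_i/2$ for all but at most $\tau k$ indices $i$. Then $s(Z,\nu)\le7\tau k$.*

*Proof.* First suppose there are no exceptional indices. Then $z_i=Ly_i$, where $y_i=\binom1{Y_i}$ and

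$$L=\begin{pmatrix}1&0\\\nu&I/2\end{pmatrix},\qquad LL^\top=\begin{pmatrix}1&\nu^\top\\\nu&\nu\nu^\top+I/4\end{pmatrix}\preceq M(\nu)\preceq2I.$$

A witness $w$ for $s(Y,0)\le3\tau k$ therefore satisfies

$$\frac1k\sum_iw_iz_iz_i^\top\preceq(1+3\tau)LL^\top\preceq M(\nu)+6\tau I.$$

So $s(Z,\nu)\le6\tau k$. By sensitivity, the exceptional indices add at most $\tau k$. ∎

### 5.4 Analysis of the Exponential Mechanism

**Lemma 5.7.** *For $\varepsilon\le1$, Step is $\varepsilon$-DP and runs in polynomial time. Suppose the hypotheses of Lemma 5.6 hold and $\varepsilon k\ge C(d\log(2d)+\log(1/\beta))$. Then, with probability at least $1-\beta$ over its coins, Step returns a point within $1/4$ of $\nu$.*

*Proof.* By Lemma 5.3, the function $f=\frac\varepsilon8s(Z,\cdot)$ is convex with Lipschitz constant at most $\varepsilon k\le N/\sqrt d$. So Lemma 3.2 applies on every input, and gives the running time. The computed score $\tilde s$ has sensitivity at most 3. The privacy parameter is therefore at most $2\cdot3\cdot\frac\varepsilon8+2\cdot\frac\varepsilon8=\varepsilon$.

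Some point of $G_N$ lies within $\sqrt d/(2N)\le1/(\varepsilon k)$ of $\nu$. By Lemmas 5.3 and 5.6, its score is at most $7\tau k+1/\varepsilon$. By Fact 3.1, with probability at least $1-e^{\varepsilon/8}\beta/2\ge1-\beta$, the sampled point $x$ satisfies

$$s(Z,x)\le7\tau k+\frac1\varepsilon+2+\frac8\varepsilon\Big(d\log(2N)+\log\frac2\beta\Big)\le8\tau k.$$

For the last step, note that $d\log(2N)\le d\log(\varepsilon k/d)+2d\log(2d)$. This is an arbitrarily small fraction of $\varepsilon k$ when $C$ is large.

Lemma 5.4 now gives $\|x-\nu\|\le5\sqrt{8\tau}<1/4$. In particular $\|x\|\le1$, so $x$ is returned. ∎

### 5.5 Iteration and Robustness

*Proof of Theorem 5.1.* Given $c_t$, changing one input point changes at most one $Z_i$. So each round is $(\varepsilon/T)$-DP, and Fine is $\varepsilon$-DP. Its running time is polynomial by Lemma 5.7.

For $t<T$ we have $r_t>\alpha$, and so

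$$k_t\ge\frac n{2m_t}\ge\frac n4\min(1,r_t^2)\ge\frac{\alpha^2n}4.\tag{2}$$

Thus $k_t$ is large enough for Lemmas 5.5 and 5.7, with privacy parameter $\varepsilon/T$ and failure probability $\beta/(2T)$.

Let $\bar X_i^{\,\mathrm{clean}}$ be the mean of bucket $i$ of round $t$ before corruption, and let

$$Y^{(t)}_i=(\bar X_i^{\,\mathrm{clean}}-\mu)/r_t.$$

For each $t$, these vectors are independent, with mean $0$ and covariance $\preceq I/(m_tr_t^2)\preceq I$. With probability at least $1-\beta/2$, every $Y^{(t)}$ is good. Fix such a clean sample, any corruption of it, and any $c_0$ with $\|c_0-\mu\|\le r_0$. Only the coins of Fine remain random.

Let $t_*$ be the first $t$ for which $t=T$ or $r_t<200\sqrt\eta$. We show by induction that $\|c_t-\mu\|\le r_t$ for all $t\le t_*$, except with total probability $\beta/2$.

Suppose this holds for some $t<t_*$, and put $\nu=(\mu-c_t)/(2r_t)$, so that $\|\nu\|\le1/2$. Every uncorrupted bucket has $Z_i=\nu+Y_i^{(t)}/2$. Since $\eta\le\tau/4$ and $r_t\ge200\sqrt\eta$, inequality (2) bounds the number of corrupted buckets by

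$$\eta n\le\frac{\tau n}4\min(1,r_t^2)\le\tau k_t.$$

By Lemma 5.7, except with probability $\beta/(2T)$, Step returns $x$ with $\|x-\nu\|\le1/4$. Then $\|c_{t+1}-\mu\|=2r_t\|x-\nu\|\le r_{t+1}$, which completes the induction.

If $t_*=T$, the final error is at most $r_T\le\alpha$. Otherwise the later rounds may fail, but they cannot move the center far. Step always returns a point of the unit ball, so

$$\|c_T-\mu\|\le r_{t_*}+\sum_{t\ge t_*}2r_t\le5r_{t_*}\le1000\sqrt\eta.\qquad∎$$

**Remark 5.8** (Finite precision). We have treated a biased coin toss as one step, but fair bits suffice. The computed scores in both phases are integers. Hence all random choices reduce to polynomially many tosses, whose outcome probabilities are efficiently computable and are either exactly $0$ or at least $2^{-\mathrm{poly}}$. Rounding the biases to polynomially many bits changes the probability of each run by a factor in $[e^{-\varepsilon},e^\varepsilon]$. The result is $3\varepsilon$-DP and fails with probability at most $3\beta$. Rescaling $\varepsilon$ and $\beta$ absorbs this.

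## A Deferred Proof of Lemma 3.2

We use two classical results.

- **Prékopa–Leindler** [Pré73]. If a probability measure $\rho$ has a log-concave density, then $\rho((1-t)A+tB)\ge\rho(A)^{1-t}\rho(B)^t$ for compact sets $A,B$ and $t\in(0,1)$.
- **Conductance** [SJ89]. Let $P$ be a finite, irreducible, reversible chain with stationary law $\pi$ and $P(x,x)\ge1/2$. From any start, its law $q_\ell$ after $\ell$ steps satisfies $|q_\ell(x)/\pi(x)-1|\le(1-\Phi^2/2)^\ell/\min\pi$ for all $x$, where

$$\Phi=\min_{0<\pi(A)<1}\frac{\sum_{x\in A,\,y\notin A}\pi(x)P(x,y)}{\min(\pi(A),\pi(A^c))}.$$

*Proof of Lemma 3.2.* Run the lazy Metropolis walk on $G_N$. From $x$, stay put with probability $1/2$. Otherwise, propose one of the $2d$ points $y=x\pm e_j/N$ uniformly. If $y\in G_N$, move there with probability $\min(1,e^{\tilde f(x)-\tilde f(y)})$. This walk is reversible with respect to $\pi$.

Let $\rho$ be the probability measure on $K=[-1,1]^d$ with density proportional to $e^{-f}$. On the cell centered at $x$, the function $f$ is within $3/2$ of $\tilde f(x)$. So $\rho$ has density $\Theta(N^d\pi(x))$ there. Likewise, adjacent $x,y$ have $\pi(y)=\Theta(\pi(x))$ and $P(x,y)=\Theta(1/d)$. All these implied constants are absolute.

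Consider a cut $(A,A^c)$, and let $\bar A$ be the union of the closed cells of $A$. By reversibility we may swap the two sides, so assume $\rho(\bar A)\le1/2$. Prékopa–Leindler gives

$$\rho\big((1-t)\bar A+tK\big)-\rho(\bar A)\ge\rho(\bar A)^{1-t}-\rho(\bar A)\ge t\,\rho(\bar A)\log2.$$

The set $(1-t)\bar A+tK$ lies in $K$, within $\ell_\infty$-distance $2t$ of $\bar A$. Up to volume $o(t)$ as $t\to0$, its part outside $\bar A$ is covered by slabs of thickness $2t$, one on each facet between some $x\in A$ and an adjacent $y\notin A$. Each slab has measure $O(tN\pi(x))$. Dividing by $t$ and letting $t\to0$ yields

$$\sum_{\substack{x\in A,\ y\notin A\\ \text{adjacent}}}\pi(x)=\Omega\big(\rho(\bar A)/N\big)=\Omega\big(\pi(A)/N\big).$$

Hence $\Phi=\Omega(1/(dN))$.

Finally, $f$ varies by at most $2N$ on $K$, so

$$\log(1/\min\pi)\le d\log(2N)+2N+2=O(dN).$$

After $\ell=O\big(d^2N^2(dN+\log(1/\delta))\big)$ steps we have $|q_\ell/\pi-1|\le\delta/2$. This implies $e^{-\delta}\pi\le q_\ell\le e^\delta\pi$. ∎
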